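\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}

\title[Sets with variational mean curvature in $L^p$]{A characterization of the sets with\\ local or non-local variational mean curvature in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the minimizers of Massari's functional with curvature in $L^p$, for $1<p<\infty$. We treat both the fractional perimeter of order $s\in(0,1)$ and the classical perimeter, $s=1$.

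A set is such a minimizer if and only if its distance $\beta(x,r)$ from half-spaces satisfies $\iint\beta^{p+1}r^{-1-sp}\,dx\,dr<\infty$, locally. No flatness is assumed, and the range $p<n/s$, where minimizers need not have any regular neighborhood, is included. Sufficiency always holds. Necessity holds exactly when $\min\{n,sp\}$ is smaller than the first dimension in which singular minimizing cones exist.

In particular, for $p>n/s$ the regular parts of the minimizers are precisely the hypersurfaces of class $W^{1+\frac{sp-1}{p+1},\,p+1}$. This gives the optimal H\"older exponent $\frac{sp-n}{p+1}$ in the non-local Massari problem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Dipierro, Savin, Valdinoci and Villa \cite{DSVV} recently proved that flat almost minimizers of the fractional perimeter have $C^{1,\alpha}$ boundary. Their main application is to sets whose non-local mean curvature is prescribed in $L^p$, with $p>n/s$. An earlier result of this type is due to Caputo and Guillen \cite{CG}, and bounded curvatures were studied in \cite{DVV}. These works do not identify the best exponent $\alpha$, and their regularity theorems do not apply when $p\le n/s$.

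The classical problem goes back to Massari \cite{Mas}, who proved partial $C^{1,\alpha}$ regularity for $p>n$. The optimal exponent $\frac{p-n}{p+1}$ was found by Schmidt and Sch\"utt \cite{SS23,SS24}. For $p=n$, bi-H\"older parametrizations were obtained in \cite{Pao,AP}. At the other end of the scale, every set of finite perimeter has a curvature in $L^1$, by a theorem of Barozzi, Gonzalez and Tamanini \cite{BGT}. The inverse question of how integrable the curvature of a $C^{1,\alpha}$ domain can be is studied in \cite{SS26}.

Behind these results lies one question: \emph{which sets have mean curvature in $L^p$?} We answer it with a geometric condition that is both necessary and sufficient. To our knowledge the answer is new also for the classical perimeter.
\medskip

Throughout, $n\ge2$ and all sets are measurable. For $s\in(0,1)$ we set, as in \cite{CRS},
\begin{gather*}
\cL_s(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+s}},\\
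\Per_s(E,\Omega):=\cL_s(E\cap\Omega,E^c)+\cL_s(E\setminus\Omega,E^c\cap\Omega).
\end{gather*}
By $\Per_1$ we mean the classical perimeter.

\begin{definition}
Let $s\in(0,1]$ and $H\in L^1(\Omega)$. A set $E$ is a \emph{Massari minimizer in $\Omega$ with curvature $H$} if $\Per_s(E,\Omega)<\infty$ and
\[
\Per_s(E,\Omega)+\int_{E\cap\Omega}H\le\Per_s(F,\Omega)+\int_{F\cap\Omega}H\qquad\text{whenever }F\Delta E\Subset\Omega .
\]
\end{definition}

We measure flatness with a volume version of the numbers of Jones \cite{Jon}.

\begin{definition}
For $x\in\R^n$ and $r>0$, let
\[
\beta_E(x,r):=r^{-n}\min_{\Pi}|(E\Delta\Pi)\cap B_r(x)|,
\]
where $\Pi$ ranges over all half-spaces, including those which contain or miss the ball. Let also
\[
\cB_{s,p}(E,\Omega):=\int_0^1\int_\Omega\beta_E(x,r)^{p+1}\,\frac{dx\,dr}{r^{1+sp}} .
\]
\end{definition}

Let $n_s^*$ be the least dimension in which some $\Per_s$-minimizing cone with non-empty boundary is not a half-space. It is classical that $n_1^*=8$. One has $n_s^*\ge3$ for every $s$ \cite{SV}, $n_s^*\ge4$ for small $s$ \cite{Tsi}, and $n_s^*=8$ for $s$ close to $1$ \cite{CV,NP}. For some $s$ one has $n_s^*\le7$ \cite{Pal}. We do not add to the knowledge of $n_s^*$ here.

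\subsection{Characterization of the minimizers}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $s\in(0,1]$ and $p\in(1,\infty)$. There exist $C$, $\epsilon_*>0$, depending only on $n$, $s$ and $p$, with these properties.
\begin{enumerate}[\rm(i)]
\item Let $E$ be any set with $\cB_{s,p}(E,B_2)<\infty$. Then $E$ is a Massari minimizer in $B_1$, with a curvature $H$ such that
\[
\|H\|_{L^p(B_1)}^p\le C\big(1+\cB_{s,p}(E,B_2)\big).
\]
\item Let $E$ be a Massari minimizer in $B_2$ with curvature $H\in L^p(B_2)$. If $\min\{n,sp\}<n_s^*$, then
\begin{equation}\label{eq:main}
\cB_{s,p}(E,B_1)\le C\big(1+\|H\|^p_{L^p(B_2)}\big).
\end{equation}
\item The condition $\min\{n,sp\}<n_s^*$ can be dropped in {\rm(ii)} if $\beta_E\le\epsilon_*$ in $B_2\times(0,1)$.
\end{enumerate}
\end{theorem}

For the classical perimeter, the characterization thus holds for every $p>1$ when $n\le7$, and for $1<p<8$ in every dimension. For the fractional perimeter, it holds at least for every $p>1$ in the plane, and for $1<p<3/s$ in every dimension.

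\begin{rem}
The condition in (ii) is sharp. Suppose that $n\ge n_s^*$ and $sp\ge n_s^*$, and let $E$ be the product of a singular minimizing cone in $\R^{n_s^*}$ with $\R^{n-n_s^*}$. Then $E$ is a minimizer with $H=0$ (see \cite[Section 10]{CRS} for $s<1$). We have $\beta_E(x,r)\ge c>0$ whenever $x$ is within distance $r/2$ of the axis. Hence $\cB_{s,p}(E,B_1)\ge c\int_0^1r^{n_s^*-1-sp}\,dr=\infty$.
\end{rem}

\subsection{Optimal regularity}
For graphs, the quantity $\cB_{s,p}$ is a fractional Sobolev seminorm.

\begin{theorem}\label{th:sob}
Let $s\in(0,1]$, $p\in(1/s,\infty)$ and $\sigma:=\frac{sp-1}{p+1}$. Suppose that, near $x_0\in\partial E$, the set $E$ is the subgraph of a $C^1$ function $f$ over the tangent plane at $x_0$.

Then $E$ is a Massari minimizer with curvature in $L^p$ in some ball centered at $x_0$ if and only if $f\in W^{1+\sigma,\,p+1}$ near $x_0$.
\end{theorem}

We call $x$ a \emph{regular point} of $E$ if $\liminf_{r\to0}\beta_E(x,r)=0$, and we denote the set of the remaining points by $\Sigma_E$.

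\begin{theorem}\label{th:opt}
Let $s\in(0,1]$ and $p\in[n/s,\infty)$. Let $E$ be a Massari minimizer in $\Omega$ with curvature in $L^p$, and let $x_0\in\partial E\cap\Omega$ be a regular point. Then $\cB_{s,p}(E,B_\rho(x_0))<\infty$ for some $\rho>0$.

If $p>n/s$, then near $x_0$ the boundary of $E$ is of class $W^{1+\sigma,\,p+1}$, and hence of class $C^{1,\alpha}$ with
\[
\alpha=\frac{sp-n}{p+1}.
\]
No larger H\"older exponent holds in general.
\end{theorem}

\begin{rem}
With $\gamma:=s-n/p$, our exponent equals $\frac{p}{p+1}\gamma$. The exponent in \cite[Corollary 1.8]{DSVV} is smaller than $\frac{\gamma}{n+1}$. For $s=1$ the H\"older exponent is the one of \cite{SS23,SS24}.
\end{rem}

\subsection{Pointwise flatness and the singular set}
Below the exponent $n/s$, Theorem~\ref{th:main} still gives a rate of flatness outside a small set.

\begin{cor}\label{cor:point}
Let $s\in(0,1]$ and $p\in(1,\infty)$, and let $E$ be a Massari minimizer in $\Omega$ with curvature in $L^p$.
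\begin{enumerate}[\rm(i)]
\item Suppose that $\min\{n,sp\}<n_s^*$. Let $\gamma\ge0$ and $a:=n-sp+\gamma(p+1)$. Then $\beta_E(x,r)=o(r^\gamma)$ as $r\to0$ for $\mathcal H^a$-almost every $x\in\Omega$, and for every $x\in\Omega$ if $a\le0$.
\item If $\Sigma_E\cap\Omega$ is not empty, its Hausdorff dimension is at most $n-\min\{sp,n_s^*\}$.
\end{enumerate}
\end{cor}

For instance, in the classical case with $1<p<8$, the flatness is $o(r^{\frac{p-1}{p+1}})$ at $\mathcal H^{n-1}$-almost every point, in every dimension.
\medskip

The strategy is as follows. Almost minimality retains only the worst-case effect of $H$ on a ball, and this loses too much. Instead, we compare $E$ with the minimizers $E_\lambda$ of
\[
F\mapsto\Per_s(F)+\lambda|F\Delta E|
\]
for all large $\lambda$ at once. These sets have curvature bounded by $\lambda$. We show that both sides of \eqref{eq:main} are comparable to $\sum\lambda^p|E_\lambda\Delta E|$, where $\lambda$ runs over the powers of two. This is a geometric version of real interpolation.

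Several ingredients come from earlier work. The functional above is the geometric form of the model of Chan and Esedo\=glu \cite{CE}. The level set estimate of Section~\ref{sec:nec} follows the scheme of Caffarelli and Peral \cite{CP}. The last step of Section~\ref{sec:suf} is the construction of \cite{BGT}.

\section{Preliminary estimates}

The letters $C$ and $c$ denote positive constants depending only on $n$, $s$ and $p$, unless we say otherwise. We write $x=(x',x_n)$, and $B'_r$ for balls in $\R^{n-1}$. The boundary $\partial G$ consists of the points $x$ such that $0<|G\cap B_r(x)|<|B_r|$ for all $r>0$.

When two sets differ only in a compact subset of $\Omega$, the difference of their perimeters does not depend on $\Omega$, and we often omit $\Omega$. We use freely the lower semicontinuity of $\Per_s$, the compactness of sets of bounded perimeter, and the inequality
\begin{equation}\label{eq:submod}
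\Per_s(F\cup G,\Omega)+\Per_s(F\cap G,\Omega)\le\Per_s(F,\Omega)+\Per_s(G,\Omega).
\end{equation}

A set $G$ is \emph{$\lambda$-minimal in $\Omega$} if $\Per_s(G,\Omega)<\infty$ and $\Per_s(G,\Omega)\le\Per_s(F,\Omega)+\lambda|F\Delta G|$ whenever $F\Delta G\Subset\Omega$. In this case $G/r$ is $\lambda r^s$-minimal in $\Omega/r$. If $G$ is modified outside $\Omega$, it remains $(\lambda+C\delta^{-s})$-minimal in any open set at distance $\delta$ from $\Omega^c$.

We rely on three known facts. For $s=1$, see \cite{Tam} and \cite[Part III]{Mag}.
\begin{enumerate}[(F1)]
\item \emph{Density estimates} \cite{CG,DVV}. If $G$ is $1$-minimal in $B_r(x)$, with $x\in\partial G$ and $r\le1$, then $|G\cap B_r(x)|$ and $|B_r(x)\setminus G|$ are at least $cr^n$.
\item \emph{Regularity of flat boundaries} (\cite[Theorem 1.4]{DVV} and its proof; see also \cite{CG} and \cite[Section 3]{FFMMM}). There exist $\alpha_0$, $\eta_0>0$ with this property. Let $G$ be $1$-minimal in $B_1$, with $0\in\partial G$ and $\partial G\cap B_1\subset\{|x_n|\le\eta_0\}$. Then, after a rotation, $G$ coincides in $B_c$ with the subgraph of a function $f$ such that $f(0)=0$, $\nabla f(0)=0$ and $\|f\|_{C^{1,\alpha_0}}\le C$.
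\item \emph{Compactness and dimension reduction} \cite{CRS,CG,DVV}. If $G_j$ is $\frac1j$-minimal in $B_j$, then a subsequence converges in $L^1_{\rm loc}(\R^n)$ to a set $G$ that is $0$-minimal in every ball. The boundary of $G$ is $C^1$ outside a closed set, which is empty if $n<n_s^*$ and has dimension at most $n-n_s^*$ otherwise.
\end{enumerate}

It is convenient to set
\[
b_E(x,r):=r^{-s}\beta_E(x,r),\qquad d\mu:=r^{s-1}\,dx\,dr,
\]
so that $\cB_{s,p}(E,\Omega)=\int_{\Omega\times(0,1)}b_E^{p+1}\,d\mu$. The function $\beta_E$ is continuous and bounded by $|B_1|$. Moreover,
\begin{align}
\beta_E(x,r)&\le(R/r)^n\beta_E(y,R)\qquad\text{if }B_r(x)\subset B_R(y),\label{eq:mono}\\
|\beta_E(x,r)-\beta_G(x,r)|&\le r^{-n}|(E\Delta G)\cap B_r(x)|.\label{eq:lip}
\end{align}

\begin{lemma}\label{lem:carl}
For every set $D$ of finite measure and every $\lambda>0$,
\[
\mu\big(\{(x,r):|D\cap B_r(x)|>\lambda r^{n+s}\}\big)\le C|D|/\lambda .
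\]
\end{lemma}
\begin{proof}
The balls in question have bounded radii. By Vitali's lemma, we can select disjoint balls $B_{r_i}(x_i)$ among them so that each of the others lies in some $B_{5r_i}(x_i)$. Our set is then contained in the union of the sets $B_{5r_i}(x_i)\times(0,5r_i]$. Its measure is at most $C\sum r_i^{n+s}\le C|D|/\lambda$.
\end{proof}

Given half-spaces $\Pi=\{x\cdot\nu<a\}$ and $\Pi'=\{x\cdot\nu'<a'\}$, with $|\nu|=|\nu'|=1$, let
\[
d_t(\Pi,\Pi'):=|\nu-\nu'|+|a-a'|/t .
\]
If $|a|\le t/2$, then
\begin{equation}\label{eq:planes}
c\min\{1,d_t(\Pi,\Pi')\}\le t^{-n}|(\Pi\Delta\Pi')\cap B_t|\le C\,d_t(\Pi,\Pi').
\end{equation}
For small $d_t$ this is the equivalence of norms on affine functions. The remaining case follows by compactness.

\begin{lemma}\label{lem:tail}
Let $G$ be any set, and let $\Pi=\{x\cdot\nu<a\}$ with $|a|\le r/8$. Then
\[
\int_{(G\Delta\Pi)\setminus B_{r/2}}\frac{dy}{|y|^{n+s}}\le Cr^{-n-s}|(G\Delta\Pi)\cap B_r|+C\sum_{j\ge0}b_G(0,16^jr).
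\]
\end{lemma}
\begin{proof}
Let $r_j:=16^jr$, and let $\Pi_j$ be an optimal half-space for $\beta_j:=\beta_G(0,r_j)$. Put
\[
e_j:=r_j^{-n}|(G\Delta\Pi)\cap B_{r_j}|,\qquad S_j:=e_0+\beta_0+\dots+\beta_j .
\]
We claim that $d_{r_j}(\Pi,\Pi_j)\le CS_j$ as long as $S_j$ is below a small constant. For $j=0$ this follows from \eqref{eq:planes}. If $d_{r_j}(\Pi,\Pi_j)\le1/4$, then $\partial\Pi_j$ meets $B_{r_j/2}$, and \eqref{eq:planes} gives $d_{r_j}(\Pi_j,\Pi_{j+1})\le C(\beta_j+\beta_{j+1})$. Since $d_t$ decreases in $t$, adding these inequalities proves the claim.

It follows that $e_j\le CS_j$, and this bound is trivial when $S_j$ is not small. The integral is at most $C\sum r_j^{-s}e_j\le C\sum r_j^{-s}S_j$. Exchanging the order of summation gives the result.
\end{proof}

Finally, suppose that $E$ coincides in $B_r(x)$ with the subgraph of a function $f$ with sufficiently small Lipschitz constant. Define
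\[
\osc_f(x',r):=r^{-n}\inf_{\ell\text{ affine}}\int_{B'_r(x')}|f-\ell| .
\]
Then
\begin{equation}\label{eq:osc}
\begin{aligned}
&\beta_E(x,r)\le\osc_f(x',r),\\
&\beta_E(x,r)=0&&\text{if }|x_n-f(x')|\ge2r,\\
&\osc_f(x',r/2)\le C\beta_E(x,r)&&\text{if }|x_n-f(x')|\le r/10.
\end{aligned}
\end{equation}
Only the last line needs comment. It is trivial unless $\beta_E(x,r)$ is small. In that case, by \eqref{eq:planes}, the optimal half-space is the subgraph of an affine function whose graph over $B'_{r/2}(x')$ stays in $B_r(x)$.

\section{Decay of the flatness of $\lambda$-minimal sets}

We need an estimate in which the curvature bound appears with its natural scaling. For $s<1$ it rests on the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:end}
If $s<1$, the function $f$ in {\rm(F2)} satisfies $\|f\|_{C^{1,s}(B'_c)}\le C$, for a smaller constant $c$.
\end{lemma}

For $x\in\partial G$, let $\beta^0_G(x,t)$ be defined like $\beta_G(x,t)$, using only half-spaces whose boundary contains $x$.

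\begin{prop}\label{prop:decay}
There exists $\epsilon_0=\epsilon_0(n,s)>0$ with the following property. Let $G$ be $\varrho^{-s}$-minimal in $B_\varrho(x)$, with $\beta_G(x,\varrho)\le\epsilon_0$. Then, for every $\alpha\in(0,s)$ and all $0<t\le r$,
\begin{equation}\label{eq:decay}
\beta_G(x,t)\le C_\alpha\Big(\frac tr\Big)^\alpha\Big(\beta_G(x,r)+\Big(\frac r\varrho\Big)^s\Big).
\end{equation}
If $x\in\partial G$ and $t\le r/4$, the same bound holds for $\beta^0_G(x,t)$.
\end{prop}

\begin{proof}
We may take $x=0$ and $\varrho=1$. Suppose first that $0\in\partial G$, under the weaker assumption $\beta_G(0,1)\le2^n\epsilon_0$. By (F1), the set $\partial G\cap B_{1/2}$ lies within distance $C\epsilon_0^{1/n}$ of the boundary of the optimal half-space. So (F2) applies in $B_{1/2}$ if $\epsilon_0$ is small. In a ball $B_{r_1}$ of fixed radius, $G$ is then the subgraph of a function $f$ with small Lipschitz constant.

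If $s<1$, Lemma~\ref{lem:end} gives $\beta^0_G(0,t)\le Ct^s\le C(t/r)^\alpha r^s$, as desired.

If $s=1$, then $\operatorname{div}\big(\nabla f/\sqrt{1+|\nabla f|^2}\big)$ is bounded. By difference quotients, $f\in W^{2,2}_{\rm loc}$. So, for every affine $\ell$, the function $f-\ell$ solves a uniformly elliptic equation $a_{ij}\partial_{ij}(f-\ell)=g$, with H\"older coefficients and $|g|\le C$. The interior $W^{2,q}$ estimates with $q$ large \cite[Chapter 9]{GT} and \eqref{eq:osc} give, for $r\le r_1$,
\[
r^\alpha[\nabla f]_{C^\alpha(B'_{r/4})}\le C_\alpha\big(\osc_f(0,r/2)+r\big)\le C_\alpha\big(\beta_G(0,r)+r\big).
\]
Using the tangent half-space at $0$, we obtain the claim for $r\le r_1$. The choice $r=r_1$ shows that $\beta_G^0(0,t)\le C_\alpha t^\alpha$ for all $t$, and this implies the claim for $r\ge r_1$.

It remains to prove \eqref{eq:decay} when $0$ is an arbitrary point. The inequality is trivial if $t\ge\min\{r,1\}/16$, or if $B_t$ does not meet $\partial G$. Otherwise, pick $z\in\partial G\cap B_t$. We apply the case just proved at $z$, with the radii $2t$, $r/2$ and $1/2$, and use \eqref{eq:mono}.
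\end{proof}

Next we bound the set where Proposition~\ref{prop:decay} cannot be used. For minimal hypersurfaces, estimates of this type are due to Cheeger and Naber \cite{CN}. A soft covering argument is enough for us.

\begin{prop}\label{prop:sing}
Let $k\in(0,n_s^*)$ if $n\ge n_s^*$, and let $k>0$ be arbitrary if $n<n_s^*$. If $G$ is $1$-minimal in $B_1$ and $\varrho\in(0,1]$, then the set
\[
\cS_\varrho:=\{x\in B_{1/4}:\ \beta_G(x,r)>\epsilon_0\text{ for all }r\in[\varrho,1]\}
\]
satisfies $|\cS_\varrho|\le C_k\varrho^k$.
\end{prop}

\begin{proof}
Let $n\ge n_s^*$ and $a:=n-k$. We claim that there is $\tau\in(0,1)$ such that, for every set $G$ that is $\tau$-minimal in $B_{1/\tau}$, the set
\[
\{x\in\overline{B_1}:\ \beta_G(x,r)>\epsilon_0\text{ for all }r\in[\tau,1]\}
\]
is covered by finitely many balls, with centers in $\overline{B_1}$ and radii $r_i\le1/2$ such that $\sum r_i^a\le1/2$.

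If not, take counterexamples $G_j$ for $\tau=1/j$, and a limit $G$ as in (F3). The singular points of $G$ in $\overline{B_1}$ form a compact $\mathcal H^a$-null set, so they are covered by open balls of the required type. At each remaining point of $\overline{B_1}$ we have $\beta_G(x,r)<\epsilon_0$ for some $r\le1$. These points form a compact set, so finitely many radii $r$ suffice. By \eqref{eq:lip}, the same balls work for $G_j$ when $j$ is large. This proves the claim.

Now fix $r_1:=\min\{\tau/8,\tau^{1/s}\}$. We may assume that $\varrho\le\tau r_1$. Cover $B_{1/4}$ by a bounded number of balls of radius $r_1$. Whenever a ball of the cover has radius at least $\varrho/\tau$, replace it by the balls given by the rescaled claim. The new family still covers $\cS_\varrho$, its centers stay in $B_{1/2}$, and $\sum r_i^a$ does not increase. After finitely many steps all the radii are below $\varrho/\tau$. Therefore $|\cS_\varrho|\le C\sum r_i^n\le C_k\varrho^k$.

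If $n<n_s^*$, the claim holds with no balls at all. Then $\cS_\varrho$ is empty for $\varrho\le\tau r_1$.
\end{proof}

\section{From curvature to flatness (Theorem~\ref{th:main}(ii) and (iii))}\label{sec:nec}

Let $E$ be a Massari minimizer in $B_2$. For $\lambda>0$, let $E_\lambda$ minimize
\[
\Per_s(F,B_2)+\lambda|F\Delta E|
\]
among the sets $F$ that agree with $E$ outside $B_{3/2}$, and put $D_\lambda:=E_\lambda\Delta E$. By the triangle inequality, $E_\lambda$ is $\lambda$-minimal in $B_{3/2}$. Testing the minimality of each of $E$ and $E_\lambda$ with the other, we get
\begin{equation}\label{eq:D}
\lambda|D_\lambda|\le\Per_s(E,B_2)-\Per_s(E_\lambda,B_2)\le\int_{D_\lambda}|H| .
\end{equation}
Hence $\lambda|D_\lambda|\le2\int_{\{|H|>\lambda/2\}}|H|$. Since $p>1$, it follows that
\begin{equation}\label{eq:sumD}
\sum_{\lambda\in2^{\mathbb Z}}\lambda^p|D_\lambda|\le C\|H\|^p_{L^p(B_2)} .
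\end{equation}

We estimate the distribution function
\[
m(\lambda):=\mu\big(\{(x,r):\ x\in U_\lambda,\ b_E(x,r)>\lambda\}\big),\qquad U_\lambda:=B_{1+2\lambda^{-1/s}}.
\]
The inequality $b_E(x,r)>\lambda$ forces $r^s\le|B_1|/\lambda$. So $m(\lambda)$ is bounded by a quantity depending only on $n$, $s$ and $\lambda$.

Choose $\alpha\in(0,s)$ with $(s-\alpha)(p+1)<s$, and take $C_\alpha\ge1$ in \eqref{eq:decay}. We can then fix $\theta\in(0,1)$ and a power of two $K$ such that
\begin{equation}\label{eq:K}
K\ge4C_\alpha\theta^{\alpha-s}\qquad\text{and}\qquad\theta^sK^{p+1}\le\tfrac14 .
\end{equation}
Fix also powers of two $\lambda_0\ge6^s$ and $c_0\le\min\{1,3^{-n-2}\epsilon_0\}$.

\begin{lemma}\label{lem:good}
Let $k$ be as in Proposition~\ref{prop:sing}. For all $\lambda\ge\lambda_0$ and $N\ge1$,
\begin{equation}\label{eq:good}
m(KN\lambda)\le\theta^sm(N\lambda)+C_kN^{-1-k/s}\,m(c_0\lambda)+C_k\frac{|D_\lambda|}\lambda .
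\end{equation}
If $\beta_E\le c_0$ in $B_2\times(0,1)$, the term containing $m(c_0\lambda)$ can be omitted.
\end{lemma}

\begin{proof}
Write $G:=E_\lambda$, $R:=\lambda^{-1/s}$ and $\delta(x,r):=r^{-n-s}|D_\lambda\cap B_r(x)|$. By \eqref{eq:lip}, we have $|b_E-b_G|\le\delta$. Let
\[
\cS:=\{x\in U_{KN\lambda}:\ \beta_G(x,\varrho)>\epsilon_0\text{ for all }\varrho\in[N^{-1/s}R,R]\}.
\]
We split the pairs $(x,t)$ counted by $m(KN\lambda)$ into three classes.

\emph{First class: $\delta(x,t)>\lambda$ or $\delta(x,t/\theta)>\lambda$.} By Lemma~\ref{lem:carl}, these pairs have measure at most $C|D_\lambda|/\lambda$.

\emph{Second class: the remaining pairs with $x\notin\cS$.} Proposition~\ref{prop:decay} applies at $x$, with some $\varrho$ such that $\lambda\le\varrho^{-s}\le N\lambda$. With \eqref{eq:K}, it gives
\[
KN\lambda<b_E(x,t)\le\lambda+b_G(x,t)\le\lambda+\frac K4\big(b_E(x,t/\theta)+\lambda+N\lambda\big).
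\]
Since $K\ge4$, we deduce that $b_E(x,t/\theta)>N\lambda$. By the scaling of $\mu$ in the variable $r$, these pairs have measure at most $\theta^sm(N\lambda)$.

\emph{Third class: the remaining pairs with $x\in\cS$.} Here $t^s\le CR^s/N$, so the measure is at most $CR^s|\cS|/N$. Let $y_1,\dots,y_J$ be a maximal $R/4$-separated subset of $\cS$. Proposition~\ref{prop:sing}, rescaled to each $B_R(y_i)$, gives $|\cS|\le C_kJN^{-k/s}R^n$. So this class has measure at most
\[
C_kN^{-1-k/s}JR^{n+s}.
\]
To bound $J$, consider the disjoint sets $B_{R/8}(y_i)\times(2R,3R)$. They lie over $U_{c_0\lambda}$, and each has measure $cR^{n+s}$. Since $\beta_G(y_i,R)>\epsilon_0$, on these sets we have $b_G>2c_0\lambda$ by \eqref{eq:mono}. At each of their points, therefore, $b_E>c_0\lambda$ or $\delta>c_0\lambda$. By Lemma~\ref{lem:carl},
\[
JR^{n+s}\le Cm(c_0\lambda)+C|D_\lambda|/\lambda .
\]
This proves \eqref{eq:good}. If $\beta_E\le c_0$ in $B_2\times(0,1)$, the alternative $b_E>c_0\lambda$ does not occur on these sets.
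\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii) and (iii)]
In case (ii) we can choose $k>sp$. We then fix a power of two $N$ so large that
\[
C_k(K/c_0)^{p+1}N^{p-k/s}\le\tfrac14 .
\]
In case (iii) we take $\epsilon_*:=c_0$, $k:=1$ and $N:=1$.

For $L\ge\lambda_0$, let $X_L$ be the sum of $(KN\lambda)^{p+1}m(KN\lambda)$ over the powers of two $\lambda\in[\lambda_0,L]$. This is a finite number. Multiply \eqref{eq:good} by $(KN\lambda)^{p+1}$ and sum. The levels below $KN\lambda_0$ contribute at most a constant. By \eqref{eq:K} and \eqref{eq:sumD},
\[
X_L\le\tfrac12X_L+C+C\|H\|^p_{L^p(B_2)} .
\]
Finally, $\cB_{s,p}(E,B_1)\le C+C\sup_LX_L$, and \eqref{eq:main} follows.
\end{proof}

\section{From flatness to curvature (Theorem~\ref{th:main}(i))}\label{sec:suf}

In this section $E$ is an arbitrary set. We first show that $E_\lambda$ stays close to $E$ down to the scale at which the accumulated flatness of $E$ reaches the level $\lambda$. We then build $H$ from the sets $E_\lambda$.

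\subsection{A pointwise estimate}
We normalize $\lambda=1$. Let $L$ be a large constant, to be chosen. Assume that $G$ has finite perimeter in $B_L$ and that
\begin{equation}\label{eq:G}
\Per_s(G,B_L)+|(G\Delta E)\cap B_L|\le\Per_s(F,B_L)+|(F\Delta E)\cap B_L|
\end{equation}
whenever $F\Delta G\Subset B_L$. Then $G$ is $1$-minimal in $B_L$. Assumption \eqref{eq:G} is preserved when both $G$ and $E$ are replaced by their complements. We abbreviate
\[
b(r):=b_E(0,r),\qquad b_G(r):=b_G(0,r),\qquad d(r):=r^{-n-s}|(G\Delta E)\cap B_r|,
\]
so that $b_G\le b+d$.

\begin{prop}\label{prop:point}
There exist $L$, $\epsilon>0$, depending only on $n$ and $s$, with this property. If \eqref{eq:G} holds, $r\in(0,1]$ and $\int_r^Lb(t)\,\frac{dt}t\le\epsilon$, then $d(r)\le16^{n+1}$.
\end{prop}

The proof uses the following comparison principle. Let $Z\Subset B_L$ be disjoint from $G$. Testing \eqref{eq:G} with $G\cup Z$ gives
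\[
0\le\Per_s(G\cup Z)-\Per_s(G)+2|Z\setminus E|-|Z| .
\]
Consequently,
\begin{equation}\label{eq:comp}
\Per_s(G\cup Z)-\Per_s(G)\le\tfrac12|Z|\quad\Longrightarrow\quad|Z|\le4|Z\setminus E| .
\end{equation}

We begin with the large scales.

\begin{lemma}\label{lem:top}
Given $L_1\ge1$ and $\eta>0$, there exist $L\ge2L_1$ and $\epsilon'>0$ such that \eqref{eq:G} and $b(L/2)\le\epsilon'$ imply $|(G\Delta E)\cap B_{L_1}|\le\eta$.
\end{lemma}
\begin{proof}
Let $L:=8\rho$, with $\rho\ge L_1$ large, and let $\Pi$ be an optimal half-space for $E$ in $B_{4\rho}$. If $\Pi$ meets $B_{L_1}$, we can find a ball $A\subset\Pi\cap B_{4\rho}$ of radius $\rho$ with
\[
|(\Pi\cap B_{L_1})\setminus A|\le CL_1^{n+1}/\rho .
\]
By the isoperimetric inequality (see \cite{FS} for $s<1$), every $F\subset A$ satisfies $\Per_s(F,\R^n)\ge\Per_s(A,\R^n)|F|/|A|$. Hence, by \eqref{eq:submod},
\[
\Per_s(G\cup A)-\Per_s(G)\le\Per_s(A)-\Per_s(A\cap G)\le C\rho^{-s}|A\setminus G| .
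\]
For large $\rho$, \eqref{eq:comp} gives $|A\setminus G|\le4|A\setminus E|\le C\epsilon'\rho^{n+s}$. The same argument applies to the complements. Thus
\[
|(G\Delta E)\cap B_{L_1}|\le CL_1^{n+1}/\rho+C\epsilon'\rho^{n+s},
\]
and we choose first $\rho$ and then $\epsilon'$.
\end{proof}

The next lemma passes from one scale to the next.

\begin{lemma}\label{lem:step}
There exist $\kappa\in(0,1)$ and $C_1$, depending only on $n$ and $s$, with this property. Let \eqref{eq:G} hold with $L\ge2$, and let $r=16^{-j}$ for some integer $j\ge1$. If
\[
b(16r)+d(16r)\le\kappa\qquad\text{and}\qquad\sum_{i\ge1}b_G(16^ir)\le\kappa,
\]
then $d(r)\le C_1b(16r)$.
\end{lemma}

\begin{proof}
Let $\Pi=\{x_n<a\}$ be an optimal half-space for $E$ in $B_{16r}$. Then
\begin{equation}\label{eq:close}
|(G\Delta\Pi)\cap B_{16r}|\le C\kappa r^{n+s}.
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:goal}
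|(G\Delta\Pi)\cap B_r|\le4|(E\Delta\Pi)\cap B_{16r}| .
\end{equation}
If $|a|\ge2r$, then (F1) and \eqref{eq:close} show that $G=\Pi$ in $B_r$, for small $\kappa$. So we assume that $|a|<2r$.

\emph{Step 1: a height bound.} Let $z\in\partial G\cap B_{8r}$. The sum in the hypothesis contains the term $b_G(1)$, so $\beta_G(z,1/2)\le2^n\kappa\le\epsilon_0$. Also $\beta_G(z,8r)\le Cr^s$. Take $t:=\kappa^{1/(2n)}r$ and $\omega:=\kappa^{s/(4n)}$.

Proposition~\ref{prop:decay}, with $\alpha=s/2$, gives $\beta_G^0(z,t)\le C\omega r^s$. Together with \eqref{eq:close}, this yields a half-space $\Pi'$ with $z\in\partial\Pi'$ and
\[
t^{-n}|(\Pi\Delta\Pi')\cap B_t(z)|\le C\omega r^s+C\kappa^{1/2}r^s\le C\omega r^s .
\]
By \eqref{eq:planes}, centered at $z$, we get $|z_n-a|\le C\omega r^st$. Therefore
\[
\partial G\cap B_{8r}\subset\{|x_n-a|\le hr\},\qquad h:=C\omega r^s\le1 .
\]
The set $B_{8r}\cap\{x_n<a-hr\}$ is connected and does not meet $\partial G$. By \eqref{eq:close}, it is contained in $G$ up to a null set.

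\emph{Step 2: a barrier.} Fix a smooth function $\psi:\R^{n-1}\to[0,1]$ that vanishes in $B_1'$ and equals $1$ outside $B_2'$. Let
\[
w(x):=a-2hr\,\psi(x'/r)-x_n,\qquad A:=\{w>0\}\subset\Pi .
\]
We claim that $A$ is $C\omega$-minimal in every ball. This is the usual calibration by vertical translates (see \cite{Cab} for the non-local case). For $s=1$, apply the divergence theorem to the field $\nabla w/|\nabla w|$, whose divergence is at most $Ch/r$ in absolute value.

For $s<1$, let $\zeta(x,y):=\operatorname{sign}(w(x)-w(y))$. Every set $F$ satisfies
\[
|\chi_F(x)-\chi_F(y)|\ge\zeta(x,y)\big(\chi_F(x)-\chi_F(y)\big),
\]
with equality when $F=A$. We integrate against the kernel restricted to $\{|x-y|>\tau\}$ and let $\tau\to0$. This gives
\[
\Per_s(A)-\Per_s(F)\le|F\Delta A|\,\sup_{x,\tau}\bigg|\int_{\{|y-x|>\tau\}}\frac{\zeta(x,y)}{|x-y|^{n+s}}\,dy\bigg| .
\]
To bound the integral, compare $\{w>w(x)\}$ with its tangent half-space in $B_r(x)$, and with the horizontal half-space through $x$ outside $B_r(x)$. Each region contributes at most $Chr^{-s}\le C\omega$. The claim follows.

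\emph{Step 3: comparison.} Let $Z:=(A\setminus G)\cap B_{8r}$. By Step 1, up to a null set,
\[
Z\subset\{|x'|<2r,\ |x_n-a|\le hr\}\subset B_{4r}.
\]
If $s<1$, expanding the perimeters gives
\begin{align*}
&\big[\Per_s(G\cup Z)-\Per_s(G)\big]-\big[\Per_s(A)-\Per_s(A\setminus Z)\big]\\
&\qquad=2\int_Z\int_{Z^c}\frac{\chi_A(y)-\chi_G(y)}{|x-y|^{n+s}}\,dy\,dx\le2\cL_s\big(Z,(\Pi\setminus G)\setminus B_{8r}\big)\le C\kappa|Z| .
\end{align*}
The last inequality comes from Lemma~\ref{lem:tail}, with radius $16r$, and from the hypotheses. If $s=1$, the left-hand side is non-positive, by \eqref{eq:submod} in $B_{8r}$.

In both cases Step 2 gives, for small $\kappa$,
\[
\Per_s(G\cup Z)-\Per_s(G)\le C(\omega+\kappa)|Z|\le\tfrac12|Z| .
\]
Since $A=\Pi$ in $B_r$, \eqref{eq:comp} yields
\[
|(\Pi\setminus G)\cap B_r|\le|Z|\le4|(\Pi\setminus E)\cap B_{16r}| .
\]
Adding the same inequality for the complements, we obtain \eqref{eq:goal}.
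\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Let $\kappa$ be as in Lemma~\ref{lem:step}. Since $b_G(t)\le Ct^{-s}$, we can fix $L_1\ge1$ such that $\sum_{16^i>L_1}b_G(16^i)\le\kappa/4$.

By \eqref{eq:mono}, we have $b(t)\le C\int_t^{2t}b(\tau)\,\frac{d\tau}\tau$. So the hypothesis gives
\[
b(L/2)+\sum_{r\le16^i\le L/2}b(16^i)\le C\epsilon .
\]
By Lemma~\ref{lem:top}, we can choose $L$, and then $\epsilon$, so that $\sum_{1\le16^i\le L_1}d(16^i)\le\kappa/4$.

We prove by induction that $d(16^{-j})\le C_1b(16^{1-j})$ for all $j\ge1$ with $16^{-j}\ge r$. If this holds for the indices smaller than $j$, then
\[
b(16^{1-j})+d(16^{1-j})\le\frac\kappa4+C\epsilon,\qquad\sum_{i\ge1-j}b_G(16^i)\le\frac\kappa2+C\epsilon,
\]
with $C$ independent of $j$. For small $\epsilon$, Lemma~\ref{lem:step} completes the induction.

In particular, $d(16^{-j})\le1$ for all $j\ge0$ with $16^{-j}\ge r$. Taking the largest such $j$ proves the result.
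\end{proof}

\subsection{Approximation by $\lambda$-minimal sets}
For $\lambda>0$, let now $E_\lambda$ minimize
\[
\Per_s(F,\R^n)+\lambda|(F\Delta E)\cap B_4|
\]
among the subsets $F$ of $B_4$. This makes sense even if $E$ has infinite perimeter. Fix an integer $j_0\ge0$ with $L\,2^{-j_0/s}\le1/4$.

\begin{prop}\label{prop:approx}
The numbers $a_j:=|(E_{2^j}\Delta E)\cap B_{3/2}|$ satisfy
\[
\sum_{j\ge j_0}2^{jp}a_j\le C\,\cB_{s,p}(E,B_2).
\]
\end{prop}

\begin{proof}
Let $\lambda:=2^j$, $R:=\lambda^{-1/s}$ and $D:=E_\lambda\Delta E$. Define
\[
\Lambda(x,r):=\int_r^1b_E(x,t)\,\frac{dt}t,\qquad C_2:=16^{n+1}+|B_1| .
\]
If $x\in B_{3/2}$ is a point of density of $D$, there is a largest $r=r(x)>0$ with $|D\cap B_r(x)|\ge C_2\lambda r^{n+s}$. We have $r\le R$ and, by maximality, $|D\cap B_{5r}(x)|\le C\lambda r^{n+s}$.

Proposition~\ref{prop:point}, centered at $x$ and rescaled by $R$, shows that $\int_r^{LR}b_E(x,t)\,\frac{dt}t>\epsilon\lambda$. By \eqref{eq:mono}, we have $b_E(y,2t)\ge cb_E(x,t)$ for $y\in B_r(x)$ and $t\ge r$. Hence $\Lambda>c\lambda$ on $B_r(x)\times(0,r)$.

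Select a disjoint Vitali subfamily $B_{r_i}(x_i)$ of these balls. Then
\[
a_j\le C\lambda\sum_ir_i^{n+s}\le C\lambda\,\mu\big(\{(x,r)\in B_2\times(0,1):\Lambda(x,r)>c\lambda\}\big).
\]
Multiplying by $\lambda^p$ and summing, we find
\[
\sum_{j\ge j_0}2^{jp}a_j\le C\int_{B_2\times(0,1)}\Lambda^{p+1}\,d\mu .
\]
We conclude with Hardy's inequality in the variable $r$:
\[
\int_0^1\Lambda(x,r)^{p+1}r^{s-1}\,dr\le\Big(\frac{p+1}s\Big)^{p+1}\int_0^1b_E(x,r)^{p+1}r^{s-1}\,dr .\qedhere
\]
\end{proof}

\subsection{Construction of the curvature}
\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
\emph{Step 1: an energy inequality.} For $j\ge j_0$, let $G_j$ coincide with $E_{2^j}$ in $B_{3/2}$ and with $E$ elsewhere. Then $|G_j\Delta E|=a_j$, and $G_j$ is $C2^j$-minimal in $B_{4/3}$. Consider the averaged perimeter
\[
\overline P(F):=12\int_{5/4}^{4/3}\Per_s(F,B_t)\,dt .
\]
We claim that, for every set $F$,
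\begin{equation}\label{eq:avg}
\overline P(G_j)\le\overline P(F)+C2^j|F\Delta G_j| .
\end{equation}
We may assume that $\overline P(F)<\infty$. Testing $G_j$ with $(F\cap B_t)\cup(G_j\setminus B_t)$ gives, for almost every $t$,
\[
\Per_s(G_j,B_t)\le\Per_s(F,B_t)+C2^j|F\Delta G_j|+e(t).
\]
Here $e(t)=\mathcal H^{n-1}((F\Delta G_j)\cap\partial B_t)$ if $s=1$. If $s<1$, then
\[
e(t)=\cL_s\big(B_t,(F\Delta G_j)\setminus B_t\big)\le C\int_{F\Delta G_j}\big||y|-t\big|^{-s}\,dy .
\]
In both cases $\int_{5/4}^{4/3}e(t)\,dt\le C|F\Delta G_j|$, and \eqref{eq:avg} follows.

In particular, $\overline P(G_{k+1})\le\overline P(G_k)+C2^k(a_k+a_{k+1})$. The series $\sum2^ka_k$ converges by Proposition~\ref{prop:approx}, and $G_k\to E$ in $L^1$. By lower semicontinuity,
\[
\overline P(E)\le\overline P(G_j)+C\sum_{k\ge j}2^ka_k<\infty .
\]
Write $P:=\Per_s(\cdot,B_{5/4})$, so that $P(E)<\infty$. Using \eqref{eq:avg} once more, we obtain, whenever $F\Delta E\subset B_1$,
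\begin{equation}\label{eq:Kj}
P(E)-P(F)\le\frac{\lambda_j}2|E\Delta F|+K_j,\qquad\lambda_j:=C2^j,\quad K_j:=C\sum_{k\ge j}2^ka_k .
\end{equation}

\emph{Step 2: the curvature inside $E$.} Let $\mathcal F$ be the family of the sets $F$ with $E\setminus B_1\subset F\subset E$. Let $A_j$ minimize $P(F)+\lambda_j|E\setminus F|$ in $\mathcal F$. Comparing $A_j$ with $E$ and using \eqref{eq:Kj}, we get $|E\setminus A_j|\le2K_j/\lambda_j$.

For almost every $x\in E\cap B_1$ we can thus define
\[
h^-(x):=\min\{\lambda_j:\ j\ge j_0,\ x\in A_j\}.
\]
Since $p>1$, Proposition~\ref{prop:approx} gives
\[
\int_{E\cap B_1}(h^-)^p\le C+C\sum_j2^{j(p-1)}K_j\le C+C\sum_k2^{kp}a_k\le C\big(1+\cB_{s,p}(E,B_2)\big).
\]
Given $F\in\mathcal F$ with $P(F)<\infty$, put $F_{j_0-1}:=F$ and $F_j:=F_{j-1}\cup A_j$. By \eqref{eq:submod} and the minimality of $A_j$,
\[
P(F_j)-P(F_{j-1})\le P(A_j)-P(A_j\cap F_{j-1})\le\lambda_j|A_j\setminus F_{j-1}|=\int_{F_j\setminus F_{j-1}}h^- .
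\]
Since $F_j\to E$ in $L^1$, summing and using lower semicontinuity yields
\[
P(E)\le P(F)+\int_{E\setminus F}h^- .
\]

\emph{Step 3: conclusion.} The same construction for $E^c$ gives a function $h^+\ge0$ on $B_1\setminus E$, with the same $L^p$ bound. It satisfies $P(E)\le P(F)+\int_{F\setminus E}h^+$ whenever $E\subset F\subset E\cup B_1$.

Set $H:=-h^-$ in $E\cap B_1$ and $H:=h^+$ in $B_1\setminus E$. If $F\Delta E\Subset B_1$, then \eqref{eq:submod} gives
\begin{align*}
P(E)-P(F)&\le\big[P(E)-P(E\cap F)\big]+\big[P(E)-P(E\cup F)\big]\\
&\le\int_{E\setminus F}h^-+\int_{F\setminus E}h^+=\int_{F\cap B_1}H-\int_{E\cap B_1}H .\qedhere
\end{align*}
\end{proof}

\section{Optimal regularity and the singular set}

If $E$ is a Massari minimizer with curvature $H$, then $E/\rho$ is one with curvature $\rho^sH(\rho\,\cdot)$. So Theorem~\ref{th:main} can be applied in any ball.

\begin{proof}[Proof of Theorem~\ref{th:sob}]
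After a rigid motion and a dilation, we may assume that $x_0=0$ and that $E$ coincides in $B_4$ with the subgraph of $f$. We may also assume that the Lipschitz constant of $f$ is so small that \eqref{eq:osc} applies and $\beta_E\le\epsilon_*$ in $B_2\times(0,1)$.

By parts (i) and (iii) of Theorem~\ref{th:main}, the set $E$ is a minimizer with curvature in $L^p$ near $0$ if and only if $\cB_{s,p}(E,B_\rho)<\infty$ for some $\rho>0$. We integrate \eqref{eq:osc} in $x_n$ and use $sp=1+\sigma(p+1)$. The condition becomes
\[
\int_0^\rho\int_{B'_\rho}\Big(\frac{\osc_f(x',r)}{r^\sigma}\Big)^{p+1}dx'\,\frac{dr}r<\infty\qquad\text{for some }\rho>0 .
\]
Since $0<\sigma<1$, this holds if and only if $f$ belongs to $B^{1+\sigma}_{p+1,p+1}=W^{1+\sigma,\,p+1}$ near $0$. This is the characterization of Besov spaces by mean oscillation; see \cite{Dor} and \cite[Sections 3.5.1 and 5.2.1]{Tri}.
\end{proof}

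\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $x_0=0$, and let $\eta>0$ be small. Since $sp\ge n$ and $0$ is a regular point, after a dilation we may assume that
\[
\|H\|_{L^p(B_2)}^p\le\eta\qquad\text{and}\qquad\beta_E(0,2)\le\eta .
\]
Let $\epsilon_1:=\min\{\epsilon_*,\epsilon_0/2\}$. Suppose that $x\in B_1$, $r\le1/2$ and $\beta_E(x,r)\le\epsilon_1$. Take the set $E_\lambda$ of Section~\ref{sec:nec} with $\lambda=r^{-s}$. By \eqref{eq:D} and H\"older's inequality,
\[
|D_\lambda|\le\eta\lambda^{-p}\le\eta r^n .
\]
So Proposition~\ref{prop:decay} applies to $E_\lambda$, with $\varrho=r$. For $\theta\in(0,1)$ and $t\in[\theta^2r,\theta r]$ it gives
\[
\beta_E(x,t)\le C\theta^{s/2}+\theta^{-2n}\eta .
\]
We choose $\theta$, and then $\eta$, so that the right-hand side is at most $\epsilon_1$ and $4^n\eta\le\epsilon_1$. Iterating from $r=1/2$, we get $\beta_E(x,t)\le\epsilon_*$ for all $x\in B_1$ and $t\le\theta/2$. After one more dilation, Theorem~\ref{th:main}(iii) proves the first assertion.

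Now let $p>n/s$. Near a regular point, $\partial E$ is a $C^1$ graph. For $s<1$ this follows from \cite[Proposition 2.1 and Theorem 1.7]{DSVV} or from \cite{CG}, and for $s=1$ from \cite{Mas}. By Theorem~\ref{th:sob}, the graph is of class $W^{1+\sigma,\,p+1}$. This space embeds in $C^{1,\alpha}$, because
\[
\sigma-\frac{n-1}{p+1}=\frac{sp-n}{p+1}=\alpha .
\]
For $\alpha<\alpha'<1$, the function $|x'|^{1+\alpha'}$ belongs to $W^{1+\sigma,\,p+1}_{\rm loc}(\R^{n-1})$. By Theorem~\ref{th:sob}, its subgraph is a Massari minimizer near $0$, with curvature in $L^p$. Letting $\alpha'$ decrease to $\alpha$ shows that the exponent is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
For (i), we may assume that $\cB_{s,p}(E,B_1)<\infty$ and consider only points of $B_{1/2}$. Fix $\eta>0$, and let $X$ be the set of these points at which $\limsup_{r\to0}r^{-\gamma}\beta_E(x,r)>\eta$. If $\beta_E(x,r)>\eta r^\gamma$, then by \eqref{eq:mono}
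\[
\int_{B_r(x)\times(2r,3r)}b_E^{p+1}\,d\mu\ge c\,\eta^{p+1}r^a .
\]
By Vitali's lemma, for every small $\delta>0$ the set $X$ is covered by balls of radii $5r_i<5\delta$ with
\[
\sum_ir_i^a\le C\eta^{-p-1}\int_{B_1\times(0,3\delta)}b_E^{p+1}\,d\mu .
\]
The right-hand side tends to $0$ with $\delta$. So $\mathcal H^a(X)=0$ if $a>0$, and $X$ is empty if $a\le0$.

For (ii), take $\gamma=0$ in (i). If $\min\{n,sp\}\ge n_s^*$, we apply (i) with exponents $p'<n_s^*/s$ in place of $p$, and let $p'\to n_s^*/s$.
\end{proof}

\appendix
\section{Regularity at the endpoint (Lemma~\ref{lem:end})}\label{app}

Let $s<1$. We show that a $C^{1,\alpha}$ bound for $f$, with $0<\alpha<s$ and $2\alpha\ne s$, implies a $C^{1,\gamma}$ bound in a smaller ball, with $\gamma:=\min\{2\alpha,s\}$. Finitely many applications prove the lemma, since we may lower $\alpha$ slightly to avoid the case $2\alpha=s$.

After a dilation, $G$ is $1$-minimal in $B_4'\times(-4,4)$ and coincides there with the subgraph of $f$, where $\|f\|_{C^{1,\alpha}(B'_4)}\le1$. We multiply $f$ by a cutoff function equal to $1$ in $B_3'$, and keep the name $f$. Then $f$ has compact support, $\|f\|_{C^{1,\alpha}(\R^{n-1})}\le C$, and its subgraph is $C$-minimal in $B_2'\times(-2,2)$.

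From now on $x,y\in\R^{n-1}$. Let $\Gamma(t):=\int_0^t(1+\tau^2)^{-\frac{n+s}2}\,d\tau$. The derivative at $t=0$ of the fractional perimeter of the subgraph of $f+t\varphi$ is (see \cite{CL})
\[
Q(\varphi):=\iint\Gamma\Big(\frac{f(x)-f(y)}{|x-y|}\Big)\frac{\varphi(x)-\varphi(y)}{|x-y|^{n-1+s}}\,dx\,dy .
\]
Thus $|Q(\varphi)|\le C\|\varphi\|_{L^1}$ for $\varphi\in C_c^\infty(B_2')$. Since $\Gamma$ is bounded, we also have $|Q(\varphi)|\le C\|\varphi\|_{W^{1,1}}$ for every $\varphi$.

Fix $x_0\in B_1'$, $r\in(0,1]$ and a Schwartz function $\psi$, and let
\[
\varphi(x):=r^{1-n}\psi\big((x_0-x)/r\big).
\]
We split $\varphi$ with a cutoff function supported in $B_2'$ and equal to $1$ in $B'_{3/2}$. The two bounds above give $|Q(\varphi)|\le C$. Here and below, the constants depend on finitely many Schwartz seminorms of $\psi$.

Let $\xi:=\nabla f(x_0)$ and $e:=\frac{x-y}{|x-y|}$. By Taylor's formula,
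\[
\Gamma\Big(\frac{f(x)-f(y)}{|x-y|}\Big)=\big[\Gamma(\xi\cdot e)-\Gamma'(\xi\cdot e)\,\xi\cdot e\big]+\Gamma'(\xi\cdot e)\frac{f(x)-f(y)}{|x-y|}+\mathcal R(x,y),
\]
where
\[
|\mathcal R(x,y)|\le C\min\{1,|x-x_0|+|y-x_0|\}^{2\alpha}.
\]
We consider the three terms in turn.

The term in brackets is a bounded function of $x-y$. It contributes nothing to $Q(\varphi)$, as one sees by integrating in $x$ with $x-y$ fixed.

The remainder contributes at most $Cr^{2\alpha-s}$ on $\{|x-y|\le r\}$, by the gradient bound for $\varphi$. On the complementary region it contributes at most
\[
C\int|\varphi(x)|\int_r^\infty\frac{|x-x_0|^{2\alpha}+\min\{1,\rho\}^{2\alpha}}{\rho^{1+s}}\,d\rho\,dx\le C(1+r^{2\alpha-s})\le Cr^{\gamma-s}.
\]

The middle term contributes $\int f\,T_\xi\varphi$, where $T_\xi$ is the integro-differential operator with kernel
\[
2\big(|z|^2+(\xi\cdot z)^2\big)^{-\frac{n+s}2}.
\]
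Up to a constant and a linear change of variables, $T_\xi$ is $(-\Delta)^{\frac{1+s}2}$. Its symbol $m_\xi$ is therefore even and homogeneous of degree $1+s$. Away from the origin it is positive and smooth, uniformly for bounded $\xi$.

Altogether, $|\int f\,T_\xi\varphi|\le Cr^{\gamma-s}$. Let $\chi$ be a Schwartz function with Fourier transform supported in an annulus, and let $\chi_r:=r^{1-n}\chi(\cdot/r)$. We choose $\psi$ with $\widehat\psi=\widehat\chi/m_\xi$. Then $T_\xi\varphi=r^{-1-s}\chi_r(x_0-\cdot)$, and so
\[
|f*\chi_r(x_0)|\le Cr^{1+\gamma}\qquad\text{for all }x_0\in B_1'\text{ and }r\in(0,1].
\]
We apply this to a Littlewood--Paley kernel and to its derivatives. We obtain a decomposition $f=\sum_{j\ge0}f_j$ with $|D^kf_j|\le C2^{-j(1+\gamma-k)}$ in $B_1'$, for $k=0,1,2$. Since $0<\gamma<1$, it follows that $\|f\|_{C^{1,\gamma}(B_1')}\le C$. \qed

\end{document}
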